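\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\T}{\mathbb T}
\newcommand{\DD}{\mathcal D}
\newcommand{\Ch}{\mathcal C}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Fixed points of bow varieties]{Bow varieties---fixed points, butterflies,\\ Laurent polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The torus fixed points of a type A Cherkis bow variety are represented by the
butterfly diagrams of Rim\'anyi and Shou. We give a short proof of this theorem by
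reading the dots of a butterfly as Laurent monomials in one variable. The argument
needs only one general element of the torus, so it proves the generic cocharacter
theorem at the same time. It also applies in affine type A.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Equivariant calculations on a variety begin with a list of its torus fixed points.
For a Grassmannian the list consists of subsets, and for a type A quiver variety it
consists of tuples of partitions. For the bow varieties of Cherkis \cite{Ch,NT} it
consists of \emph{tie diagrams}. Rim\'anyi and Shou attach to a tie diagram an explicit
collection of linear maps, its \emph{butterfly diagram}, and show that these collections
are stable and represent exactly the fixed points \cite[Theorem 4.8]{RS}. Their theorem
underlies later work on stable envelopes, invariant curves and duality
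\cite{BR,SW,FS,LR}.

The classification was first obtained by Nakajima, in affine type A and in terms of
Maya diagrams \cite[Appendix A]{N2}; see also \cite[Section 3]{GR}. It is stated there for
separated brane diagrams, and reaches the others through Hanany--Witten
isomorphisms. The proof in \cite{RS} treats all finite type diagrams directly. It relies on
the weights of an extra circle $\C^\times_\hbar$ and on the fact that the map $A$ at a
D5 brane has full rank \cite[Lemma 2.18]{T}, and it has two cases, according to
which side of the D5 brane carries the larger space. Stroppel and Wehrhan, following
Nakajima, prove as a further theorem that a generic cocharacter has no
additional fixed points \cite[Theorem 4.14]{SW}.

The goal of this paper is to obtain all of these statements from one short argument.
As in the earlier proofs, a fixed point splits into summands, one for each D5 brane.
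The work lies in identifying a summand. We regard its vector spaces as
$\C[z]$-modules. Stability shows that the module to the left of the D5 brane is
$\C[z]/(z^p)$, and then the formula
\[
w\ \longmapsto\ Aw-\sum_{k\ge 0} b(z^kw)\,z^{-k-1}
\]
embeds the module to its right into $\C[z^{\pm1}]/z^p\C[z]$. The target has exactly one
submodule of each finite dimension, and that submodule is spanned by monomials. These
monomials are the dots of the butterfly. The embedding replaces the
$\hbar$-weights, the full rank lemma and the division into cases. No normal form
theorem or Hanany--Witten transition is needed either. The only result we quote is the
Nakajima--Takayama translation of GIT stability into linear algebra, which is also
the starting point of \cite{RS}.

Several ingredients are borrowed. The splitting, and the removal of the other
D5 branes from a summand, come from \cite{NT,N2,RS}. The corresponding use of eigenspaces
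for quiver varieties is in \cite[Section 4]{N1}. The two subspaces with which we test
stability appear in the first of the two cases of \cite{RS}; here they serve for all
dimensions. That the maps at the NS5 branes are forced once the center is known is
observed in \cite{N2}. The sum in the formula above is the observability map of linear
systems theory \cite[Chapter 10]{KFA}. What we add is that this sum, combined with $A$,
is a module map that produces the butterfly.

\section{Bow varieties}

\subsection{Brane diagrams}
We use the notation of \cite{RS}. A brane diagram $\DD$ is a finite row of 5-branes, each
of type D5 (denoted $U$) or NS5 (denoted $V$). They cut the line into intervals, the
D3 branes $X$, which carry multiplicities $d_X\ge0$. The two unbounded intervals have
multiplicity $0$. The superscripts $-$ and $+$ on a 5-brane denote the D3 branes adjacent to
it on the left and on the right.

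\subsection{The Nakajima--Takayama description, in terms of modules}\label{sec:def}
Let $R=\C[z]$.

\begin{definition}\label{def:rep}
A \emph{representation} consists of finite dimensional $R$-modules $W_X$, zero for
the two unbounded D3 branes, and the following data.
\begin{itemize}
\item For each NS5 brane $V$, linear maps $C_V:W_{V^+}\to W_{V^-}$ and
$D_V:W_{V^-}\to W_{V^+}$ with
\begin{equation}\label{eq:V}
C_VD_V=z,\qquad D_VC_V=z.
\end{equation}
\item For each D5 brane $U$, a linear map $A_U:W_{U^+}\to W_{U^-}$, a vector
$a_U\in W_{U^-}$ and a linear form $b_U$ on $W_{U^+}$ with
\begin{equation}\label{eq:U}
zA_Uw-A_Uzw=b_U(w)\,a_U\qquad (w\in W_{U^+}).
\end{equation}
\end{itemize}
An isomorphism is a family of $R$-module isomorphisms respecting all these data.
\end{definition}

We omit subscripts when they are clear. Equations \eqref{eq:V} and \eqref{eq:U} are the
moment map equations of \cite[Section 3.1]{RS}. Indeed, the equation there at a D3 brane
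says that its two neighbors induce the same endomorphism on it ($-B$ or $-B'$ for a
D5 brane, $CD$ or $DC$ for an NS5 brane), and we have named this endomorphism $z$.
By \eqref{eq:V} the maps $C$ and $D$ are $R$-linear.

Call a family of submodules $T_X\subset W_X$ \emph{saturated} if it is preserved by all $C$
and $D$, and
\[
a_U\in T_{U^-},\qquad T_{U^+}=A_U^{-1}(T_{U^-})\qquad\text{for all }U.
\]

\begin{definition}\label{def:stable}
A representation is \emph{stable} if
\begin{itemize}
\item[(S1)] for all $U$, no nonzero submodule of $W_{U^+}$ lies in $\ker A_U\cap\ker b_U$;
\item[(S2)] for all $U$, we have $W_{U^-}=\im A_U+Ra_U$;
\item[(S3)] the only saturated family is $T_X=W_X$.
\end{itemize}
\end{definition}

The points of the bow variety $\Ch(\DD)$ are the isomorphism classes of stable
representations with $\dim W_X=d_X$. Let us compare this with \cite{NT,RS}. By
\eqref{eq:U} the space $\im A+Ra$ is a submodule, so (S1) and (S2) are the conditions of
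the same name there. The variety is defined as the quotient, by $\prod_X\GL(W_X)$, of the
GIT stable points among the solutions that satisfy (S1) and (S2). For the character used
in \cite{RS}, the criterion \cite[Proposition 2.8]{NT} reads:
\begin{quote}
\emph{Such a solution is GIT stable if and only if there is no proper family of
subspaces $T_X\subset W_X$ that is invariant under $A,B,C,D$, contains every $a_U$, and
for which every $A_U$ induces an isomorphism $W_{U^+}/T_{U^+}\to W_{U^-}/T_{U^-}$.}
\end{quote}
These induced maps are always onto, by (S2). They are injective exactly when
$T_{U^+}=A_U^{-1}(T_{U^-})$. So the criterion is (S3).

By \eqref{eq:U}, the map $A_U$ is $R$-linear on any submodule killed by $b_U$. Hence (S1)
implies:
\begin{equation}\label{eq:inj}
A_U\text{ is injective on every submodule of $W_{U^+}$ on which $b_U$ vanishes.}
\end{equation}

\subsection{The torus action}
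Let $\A=(\C^\times)^{\{\text{D5 branes}\}}$ and $\T=\A\times\C^\times_\hbar$. An element
$(t,h)\in\T$ acts on representations, and on $\Ch(\DD)$, by
\[
(z,\,A_U,\,C_V,\,D_V,\,a_U,\,b_U)\ \longmapsto\
(hz,\,A_U,\,hC_V,\,D_V,\,t_U^{-1}a_U,\,ht_Ub_U).
\]

\section{Torus fixed points}

\subsection{Tie diagrams}
A \emph{tie} is a pair consisting of a D5 brane and an NS5 brane. It covers the D3 branes
between them. Given a set of ties, write $d_X^U$ for the number of those that end at $U$ and
cover $X$. The set is a \emph{tie diagram} of $\DD$ if $\sum_U d^U_X=d_X$ for all $X$. The
numbers $d_X^U$ determine the ties, since $V$ is tied to $U$ exactly when
$d^U_{V^-}\ne d^U_{V^+}$.

\subsection{Butterflies as Laurent polynomials}\label{sec:butterfly}
Let $L=\C[z^{\pm1}]$ and $p\ge0$. For $f\in L/z^pR$, let $f_+\in R/z^pR$ be its polynomial
part and $\res f$ its coefficient of $z^{-1}$. Then
\begin{equation}\label{eq:res}
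(zf)_+=zf_++\res f .
\end{equation}

Fix a D5 brane $U$ and a set of ties ending at $U$. Put $p=d^U_{U^-}$, $q=d^U_{U^+}$, and
\[
i_X=\begin{cases}
\#\{\text{NS5 branes between $X$ and $U$}\}&\text{if $X$ is left of $U$,}\\
p-q&\text{if $X$ is right of $U$,}
\end{cases}
\qquad\quad j_X=i_X+d_X^U.
\]
The \emph{butterfly} of $U$ has the modules
\[
W^U_X=z^{i_X}R/z^{j_X}R .
\]
In particular $W^U_{U^-}=R/z^pR$ and $W^U_{U^+}=z^{p-q}R/z^pR$. Its maps are as follows.
\begin{itemize}
\item At $U$: \ $A_Uf=f_+$, \ $a_U=1$, \ $b_U(f)=-\res f$.
\item At any other D5 brane: $A$ is the identity, $a=0$, $b=0$.
\item At an NS5 brane: $Cf=zf$ and $Df=f$.
\end{itemize}
When we cross an NS5 brane from left to right, each of $i_X$ and $j_X$ drops by $0$ or $1$.
So $C$ and $D$ are well defined, and they satisfy \eqref{eq:V}. Equation \eqref{eq:U} at $U$
is \eqref{eq:res}. Thus a butterfly is a representation.

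Of the two maps at an NS5 brane, call the one pointing away from $U$ \emph{outward} and the
other \emph{inward}. The outward map is $C$ to the left of $U$ and $D$ to the right of $U$. In a
butterfly all outward maps are onto.

The \emph{butterfly diagram} of a tie diagram is the direct sum of the butterflies of its D5
branes. It is a representation, because $a_U$ and $b_U$ involve only the summand $W^U$.

\begin{remark}
This is the object defined by pictures in \cite[Section 4.3]{RS}. Draw the monomial
$z^k\in W^U_X$ as a dot at height $-k$ below $X$. Two neighboring columns are then aligned at
the bottom across a D5 brane. Across an NS5 brane their tops are level to the right of $U$, and
descend by one step leftwards to the left of $U$. The maps $z=-B$, $A$, $D$, $C$ move a dot
down, left, right, and down-left respectively. The vector $a_U$ is the top dot below $U^-$, if
there is one, and $-b_U$ is the coefficient of the dot at height $1$ below $U^+$.
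\end{remark}

\begin{example}
For the row $V_1V_2\,U\,V_3V_4V_5$, with $U$ tied to $V_1,V_3,V_5$, the monomials are
\[
\begin{array}{ccccccccccc}
V_1&&V_2&&U&&V_3&&V_4&&V_5\\ \hline
&&&&&z^{-1}&&z^{-1}&&z^{-1}&\\
&&&1&&1&&&&&\\
&z&&&&&&&&&
\end{array}
\]
\end{example}

\subsection{Recognizing a butterfly}

\begin{proposition}\label{prop:one}
Let $U$ be a D5 brane. A stable representation in which $a_{U'}=0$ and $b_{U'}=0$ for all
$U'\ne U$ is isomorphic to the butterfly of some set of ties ending at $U$.
\end{proposition}

\begin{proof}
For $U'\neq U$ the map $A_{U'}$ is an isomorphism of $R$-modules, by \eqref{eq:U},
\eqref{eq:inj} and (S2). We use it to identify the two sides of $U'$. From now on $A,a,b$
belong to $U$.

\smallskip
\emph{Step 1: one use of \textup{(S3)}.}
Put $T_{U^-}=Ra$ and $T_{U^+}=A^{-1}(Ra)$. The latter is a submodule by \eqref{eq:U}. Define
the remaining $T_X$ as the successive images of these two under the outward maps. An outward
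map followed by its inward partner is $z$, so the inward maps also preserve this family.
Hence it is saturated, and (S3) gives that
\[
W_{U^-}=Ra\qquad\text{and all outward maps are onto.}
\]

\smallskip
\emph{Step 2: the two central columns.}
Going from $W_{U^\pm}$ out to the zero module at the end of the diagram and back again is a power of
$z$. So $z$ is nilpotent on $W_{U^\pm}$. We may therefore identify $W_{U^-}$ with $R/z^pR$ and $a$
with $1$, for some $p\geq 0$, and define
\[
\varphi:W_{U^+}\to L/z^pR,\qquad
\varphi(w)=Aw-\sum_{k\ge0}b(z^kw)\,z^{-k-1}.
\]
By construction $\varphi(w)_+=Aw$ and $-\res\varphi(w)=b(w)$. By \eqref{eq:U},
\[
z\varphi(w)-\varphi(zw)=zAw-Azw-b(w)=0,
\]
so $\varphi$ is $R$-linear. Its kernel is a submodule contained in $\ker A\cap\ker b$, so it is
zero by (S1).

Every finite dimensional submodule of $L/z^pR$ has the form $z^iR/z^pR$. Indeed, an
element with lowest exponent $i<p$ generates $z^iR/z^pR$, because a polynomial with nonzero
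constant term is invertible modulo $z^{p-i}$. Thus $\varphi$ identifies $W_{U^+}$ with
$z^{p-q}R/z^pR$, where $q=\dim W_{U^+}$, and $A,a,b$ become the data of a butterfly at $U$.

\smallskip
\emph{Step 3: the wings.}
We move away from $U$ one NS5 brane $V$ at a time. Suppose that the module on the inner side of $V$ has
been identified with $z^iR/z^jR$. The kernel of the outward map is killed by $z$, by
\eqref{eq:V}. So it is either zero or the line spanned by $z^{j-1}$. Let
$\varepsilon\in\{0,1\}$ be its dimension, and tie $V$ to $U$ if $\varepsilon=1$. Since the
outward map is onto, we can identify the module on the outer side with
\[
\begin{array}{lll}
z^{i+1}R/z^{j+1-\varepsilon}R,&\text{so that }Cf=zf,&\text{if $V$ is left of $U$;}\\[2pt]
z^{i}R/z^{j-\varepsilon}R,&\text{so that }Df=f,&\text{if $V$ is right of $U$.}
\end{array}
\]
By \eqref{eq:V} and the same surjectivity, the inward map is $Df=f$ in the first line and
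$Cf=zf$ in the second. As we move outward, the dimension drops by one exactly at the tied
branes, and it ends at $0$. Hence $\dim W_X=d_X^U$, and we have found the modules and maps of
Section \ref{sec:butterfly}.
\end{proof}

\subsection{The classification of fixed points}

\begin{theorem}\label{thm:main}
Let $\DD$ be any brane diagram, and let $t\in\A$ have pairwise distinct coordinates.
\begin{enumerate}
\item The butterfly diagram of every tie diagram of $\DD$ is stable and represents a $\T$ fixed
point of $\Ch(\DD)$.
\item Every point of $\Ch(\DD)$ fixed by $t$, in particular every $\T$ fixed point, is
represented by the butterfly diagram of a tie diagram of $\DD$.
\item Different tie diagrams give different points.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The map $A_U$ is the identity on all butterflies other than $W^U$, and
$W^U_{U^-}=Ra_U$. This gives (S2). It also shows that an element of $\ker A_U$ is an
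$f\in W^U_{U^+}$ with $f_+=0$. If such an $f$ is nonzero, then $\res(z^kf)\ne0$ for some
$k\ge0$. This gives (S1).

A saturated family $T$ contains $Ra_U=W^U_{U^-}$, and hence also $W^U_{U^+}$, which $A_U$ maps
into $Ra_U$. The inclusion $W^U_X\subset T_X$ now spreads away from $U$. It passes an NS5 brane
because the outward map of $W^U$ is onto. It passes another D5 brane because there $A$ is the
identity on $W^U$, and $w\in T$ is equivalent to $Aw\in T$. So $T$ contains every butterfly,
which gives (S3).

Denote the butterfly diagram by $x$, and let $(\tau,h)\in\T$. The formulas of Section
\ref{sec:butterfly} show that
\begin{equation}\label{eq:g}
z^k\longmapsto \tau_U\,h^{-k}z^k\qquad(z^k\in W^U_X)
\end{equation}
is an isomorphism $(\tau,h)\cdot x\to x$: the maps $A,D$ preserve exponents, $z,C$ raise them
by one, $a_U$ has exponent $0$, and $b_U$ sees only the exponent $-1$. So the point is fixed.

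\smallskip
(2) Let $x$ be stable and let $g:t\cdot x\to x$ be an isomorphism. This means that $g$ commutes with
$z,A,C,D$, and
\begin{equation}\label{eq:eigen}
ga_U=t_Ua_U,\qquad b_Ug=t_Ub_U .
\end{equation}
The generalized eigenspaces $W^\lambda_X$ of $g$ are therefore preserved by $z,A,C,D$. The
vector $a_U$ lies in $W^{t_U}$, and $b_U$ vanishes on $W^\lambda$ for $\lambda\ne t_U$. So $x$
is a direct sum of representations $x^\lambda$, where $a_U$ and $b_U$ are zero in $x^\lambda$ unless
$\lambda=t_U$.

Each $x^\lambda$ is stable. Conditions (S1) and (S2) pass to direct summands, and a saturated
family in $x^\lambda$ becomes a saturated family in $x$ when the other summands are added to it. If
$\lambda$ is none of the $t_U$, then the zero family in $x^\lambda$ is saturated by
\eqref{eq:inj}, so $x^\lambda=0$. As the $t_U$ are distinct, Proposition \ref{prop:one} shows
that $x^{t_U}$ is a butterfly of $U$. Counting dimensions gives $\sum_Ud^U_X=d_X$, so the ties of
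these butterflies form a tie diagram of $\DD$.

\smallskip
(3) We show that $g$ in (2) is unique. The difference $\delta$ of two choices commutes with
$z,A,C,D$, and $\delta a_U=0$, $b_U\delta=0$ by \eqref{eq:eigen}. By \eqref{eq:inj} each $A$ is
injective on $\im\delta$, so $\delta w=0$ is equivalent to $\delta Aw=0$. Hence $\ker\delta$ is
saturated, and $\delta=0$. It follows that $\dim W_X^{t_U}$ depends only on the point of
$\Ch(\DD)$. For a butterfly diagram this dimension is $d^U_X$, by \eqref{eq:g}, and these
numbers determine the ties.
\end{proof}

\begin{remark}
Parts (1) and (2) contain \cite[Theorem 4.8]{RS}. They also contain the generic cocharacter
theorem \cite[Theorem 4.14]{SW}: if a cocharacter $\sigma:\C^\times\to\A$ has pairwise distinct
exponents, then taking $t=\sigma(2)$ shows that $\sigma$ and $\T$ have the same fixed points.
Formula \eqref{eq:g} is the action of $\T$ on the fibers of the tautological bundles at a fixed
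point, so it gives the restriction formula \cite[Theorem 4.10]{RS} as well.
\end{remark}

\section*{Appendix: affine type A}

Now place the 5-branes on a circle, with at least one of each type. Section \ref{sec:def}
applies as it stands, except that there are no unbounded D3 branes; this is the setting of
\cite{NT}. Choose an NS5 brane $V_0$, and let an additional factor $s\in\C^\times$ act by
$(C_{V_0},D_{V_0})\mapsto(sC_{V_0},s^{-1}D_{V_0})$.

On the universal cover, number the lifts $X_k$ and $U_k$ of the D3 and D5 branes so that $k$
increases by one exactly when we cross a lift of $V_0$ from left to right. A tie diagram now
consists, for each $U$, of a finite set of ties on the cover ending at $U_0$, such that
$\sum_{U,k}d^U_{X_k}=d_X$. Its butterfly diagram is obtained by forming the butterflies on the
cover and setting $W_X=\bigoplus_{U,k}W^U_{X_k}$. The following is the tie diagram form of
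\cite[Theorem A.5]{N2}.

\begin{theoremA}
Suppose that the numbers $t_Us^k$, for all D5 branes $U$ and all $k\in\Z$, are pairwise
distinct. Then Theorem \ref{thm:main} holds with $(t,s)$ in place of $t$ and
$\T\times\C^\times$ in place of $\T$.
\end{theoremA}

\begin{proof}
In (1) the proof of stability is unchanged, as each $A_U$ is still the identity on every
summand except the central one of its own butterfly. For an element $(\tau,h,s')$ of the torus,
multiply \eqref{eq:g} by $(s')^l$ on $W^U_{X_l}$.

In (2) the only change is that $gD_{V_0}=sD_{V_0}g$ and $gC_{V_0}=s^{-1}C_{V_0}g$. For each coset
$\lambda s^{\Z}\subset \C^\times$, place $W_X^{\lambda s^k}$ at $X_k$, taking $\lambda=t_U$ if the
coset contains $t_U$. Since $s$ is not a root of unity, this is a representation of the cover
with finite support, so we may regard it as a representation of a finite row of 5-branes. It is stable:
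(S1) and (S2) are inherited, and a saturated family, summed over $k$ and added to the spaces of
the other cosets, is saturated in $x$. If the coset contains no $t_U$, this representation is zero as
before. If it contains $t_U$, then $a$ and $b$ vanish at all D5 branes other than $U_0$, and
Proposition \ref{prop:one} applies.

In (3), $\delta$ commutes with $C$ and $D$ up to nonzero scalars, which suffices to make
$\ker\delta$ saturated. So $d^U_{X_k}=\dim W_X^{t_Us^k}$ depends only on the point.
\end{proof}

\end{document}
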